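\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cl}{\operatorname{cl}}

\title[Excluded minors for split matroids]{A short proof of the excluded-minor theorem for split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron and Mayhew proved that the class of split matroids has exactly five excluded minors. We give a direct proof, with no induction and no minimal counterexample. In a connected non-split matroid, the six elements of an excluded minor can be read off a single fundamental graph: they form an induced four-vertex path and one further edge.
\end{abstract}

\maketitle

\section{Introduction}

Joswig and Schr\"oter \cite{JS} introduced split matroids and showed that they form a minor-closed class. They found five excluded minors $S_0,\dots,S_4$, described in Section~\ref{sec:defs}, and asked whether there are others. Cameron and Mayhew showed that there are not.

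\begin{theorem}[\cite{CM}]\label{main}
The excluded minors for the class of split matroids are $S_0$, $S_1$, $S_2$, $S_3$ and $S_4$.
\end{theorem}

\subsection*{Previous proofs}
We know of two. The core of the original proof \cite[Lemma~3.1]{CM} takes a minimal counterexample with a minimal flat, reduces it through three connectivity claims, and ends with a case analysis in the dual.

B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi \cite[Theorem~12]{BKSYY} gave a shorter proof as an application of their theory of elementary split matroids. It rests on a four-way characterisation of that class \cite[Theorem~11]{BKSYY}, proved using hypergraph representations and the cyclic-flat axioms. It then analyses the auxiliary class of nearly-elementary-split matroids.

Both proofs start from the structural description of split matroids in \cite{JS}. Both also use Tutte's theorem that $M\backslash e$ or $M/e$ is connected whenever $M$ is, and a theorem of Gershkoff and Oxley \cite{GO} on connected non-uniform matroids.

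\subsection*{What is new}
Our contribution is the proof. We start from the same description in \cite{JS} and assume none of the other results just listed. Instead of removing elements one at a time while protecting connectivity, we fix one basis and name the elements to keep. The argument rests on one observation: in a connected bipartite graph that is not complete bipartite, every vertex lies on an induced four-vertex path.

This observation yields both the required case of the Gershkoff--Oxley theorem (Corollary~\ref{wheel}) and the main lemma of \cite{CM} (Lemma~\ref{key}). No inspection of the proper minors of $S_0,\dots,S_4$ for splitness is needed. Fundamental graphs themselves are a standard tool for excluded-minor problems; see, for example, \cite{GGK}.

Notation follows \cite{Oxley}, and $E$ denotes the ground set of $M$.

\section{Split matroids and the five matroids}\label{sec:defs}

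A \emph{flacet} of $M$ is a flat $F$ that is minimal among those for which $\sum_{i\in F}x_i=r(F)$ defines a given facet of the base polytope. It is a \emph{split flacet} if this hyperplane cuts the hypersimplex $\Delta(r(M),|E|)$ in two without creating new vertices. Let $A$ be the affine hull of the base polytope. Then $M$ is \emph{split} if the hyperplanes of distinct split flacets never meet in the relative interior of $A\cap[0,1]^E$. We use Joswig and Schr\"oter's translation of this definition.

\begin{itemize}
\item[(J1)] \cite[Proposition~15]{JS} A matroid is split if and only if all its components are split and at most one of them is non-uniform.
\item[(J2)] \cite[Theorem~11]{JS} A connected matroid $M$ is split if and only if $M|F$ and $M/F$ are uniform for every split flacet $F$.
\end{itemize}

For connected $M$, \emph{the split flacets are the sets $F$ such that $M|F$ and $M/F$ are connected and each has at least two elements.} Indeed, the flacets are the flats $F\ne\emptyset,E$ with $M|F$ and $M/F$ connected \cite[Proposition~1 and Remark~2]{JS}. The hyperplane of $F$ splits the hypersimplex exactly when $0<r(M|F)<|F|$ and $0<r(M/F)<|E-F|$ \cite[Proposition~4]{JS}. For connected matroids these inequalities say that each has at least two elements. In that case $M/F$ is loopless, so $F$ is automatically a flat.

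Since $M^*|(E-F)=(M/F)^*$ and $M^*/(E-F)=(M|F)^*$, the split flacets of $M^*$ are the complements of those of $M$. By (J2), a connected matroid is therefore split if and only if its dual is.

Let $W$ be the rank-two wheel: the triangle $\{a,c,d\}$ with an element $b$ added in parallel to $a$. It is connected and non-uniform. Put $P=\{a,b,c,d\}$, and consider a matroid $N$ on $P\cup\{x,y\}$ such that
\begin{equation}\label{shape}
r(N)=3,\qquad P\text{ is a flat},\qquad N|P=W,\qquad \{x,y\}\text{ is independent}.
\end{equation}
The lines $P$ and $\cl(\{x,y\})$ meet in a flat $T$ of rank at most one. The non-bases of $N$ are
\[
abc,\quad abd,\quad acd,\quad bcd,\quad abx,\quad aby,\quad\text{and } txy \text{ for } t\in T,
\]
so $T$ determines $N$. Up to exchanging $c$ and $d$, the flat $T$ is $\{a,b\}$, $\{c\}$ or $\emptyset$. These three matroids are $S_2$, $S_3$ and $S_4$, respectively. Finally, $S_1=S_2^*$ and $S_0=W\oplus W$. This is the labelling of \cite{CM}.

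The matroids $S_3$ and $S_4$ are self-dual. Indeed, complementation followed by the permutation $(a\,x)(b\,y)(c\,d)$ fixes $abc$, $abd$ and $cxy$, exchanges $acd$ with $aby$, and exchanges $bcd$ with $abx$. So the list $S_1,\dots,S_4$ is closed under duality.

\section{Fundamental graphs}

Let $B$ be a basis of $M$. The \emph{fundamental graph} $G=G(M,B)$ is the bipartite graph with classes $B$ and $E-B$ in which $b\in B$ is adjacent to $e\in E-B$ when $B-b+e$ is a basis. Thus $e$ and its neighbours form the unique circuit in $B+e$. In particular, a subset of $B$ spans $e$ exactly when it contains all neighbours of $e$.

For $X\subseteq E$, let $M[X]$ be the minor on $X$ obtained by contracting $B-X$ and deleting the other elements outside $X$. We need four standard facts, and include their proofs. The second is due to Cunningham and to Krogdahl; see \cite[Section~4.3]{Oxley}.

\begin{itemize}
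\item[(G1)] \emph{$B\cap X$ is a basis of $M[X]$, and its fundamental graph is the induced subgraph $G[X]$.}

A set $Y\subseteq X$ is a basis of $M[X]$ exactly when $Y\cup(B-X)$ is a basis of $M$.

\item[(G2)] \emph{$M$ is connected if and only if $G$ is connected.}

We have $r(X)+r(E-X)=|B|$ exactly when $B\cap X$ spans $X$ and $B-X$ spans $E-X$, that is, when no edge joins $X$ to $E-X$.

\item[(G3)] \emph{A non-uniform matroid has a fundamental graph that is not complete bipartite.}

Otherwise every single exchange takes a basis to a basis, so every set of size $r(M)$ is a basis.

\item[(G4)] \emph{If $G$ is a four-vertex path, then $M\cong W$.}

Write the path as $b_1e_1b_2e_2$ with $B=\{b_1,b_2\}$. Then $\{b_1,e_1,b_2\}$ is a triangle and $e_2$ is parallel to $b_2$.
\end{itemize}

\section{The proof}

\begin{lemma}\label{path}
In a connected bipartite graph that is not complete bipartite, every vertex $u$ lies on an induced four-vertex path.
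\end{lemma}

\begin{proof}
If $u$ has a non-neighbour in the opposite class, take the first four vertices of a shortest path from $u$ to it. Otherwise, choose non-adjacent vertices $p$ and $q$ in opposite classes, with $p$ in the class of $u$, and let $s$ be a neighbour of $p$. Then $psuq$ is an induced path.
\end{proof}

\begin{corollary}[{cf.\ \cite[Theorem~4.1]{GO}}]\label{wheel}
Every connected non-uniform matroid has a $W$-minor.
\end{corollary}

\begin{proof}
By (G2), (G3) and Lemma~\ref{path}, some fundamental graph has an induced four-vertex path. Apply (G1) and (G4).
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~3.1]{CM}}]\label{key}
Let $M$ be a connected matroid with a flat $F\neq E$ such that $M|F$ is connected and non-uniform. Then $M$ has a minor isomorphic to $S_2$, $S_3$ or $S_4$.
\end{lemma}

\begin{proof}
By (G2) and (G3), $M|F$ has a basis whose fundamental graph is connected but not complete bipartite. Extend it to a basis $B$ of $M$, and let $G=G(M,B)$. Since $B\cap F$ spans $F$, the graph we started with is $G[F]$, and
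\begin{equation}\label{noedge}
\text{no edge of $G$ joins $F$ to $B-F$.}
\end{equation}
As $G$ is connected, it has an edge $ux$ with $u\in F$ and $x\notin F$. By \eqref{noedge}, $x\notin B$. Since $F$ is a flat, $B\cap F$ does not span $x$, so $x$ has a neighbour $y\in B-F$. By Lemma~\ref{path}, $u$ lies on an induced four-vertex path of $G[F]$. Let $P$ be the vertex set of this path, and put
\[
N=M[P\cup\{x,y\}].
\]

We check that $N$ satisfies \eqref{shape}. By (G1), $N$ has the basis $(B\cap P)+y$, so $r(N)=3$. The vertex $y$ is adjacent to $x$ but, by \eqref{noedge}, to no vertex of $P$. Hence the closure of $B\cap P$ in $N$ is exactly $P$. So $P$ is a flat of $N$, and $N|P$ has fundamental graph $G[P]$, which gives $N|P\cong W$ by (G4). Finally, the edges $ux$ and $xy$ make $G[P\cup\{x,y\}]$ connected, so $N$ is connected by (G2). Therefore $r_N(P)+r_N(\{x,y\})>3$, and $\{x,y\}$ is independent.
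\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: no $S_i$ is split.} For $S_0$ this follows from (J1). Let $N$ satisfy \eqref{shape}. The connected set $P$ and the cocircuit $\{x,y\}$ each lie within a component of $N$. Since $r(P)+r(\{x,y\})>r(N)$, it follows that $N$ is connected. Moreover $N|P=W$ and $N/P\cong U_{1,2}$, so $P$ is a split flacet with non-uniform restriction. By (J2), none of $S_2,S_3,S_4$ is split, and so neither is $S_1=S_2^*$.

\emph{Step 2: every non-split matroid $M$ has some $S_i$ as a minor.} If $M$ has two non-uniform components, it has an $S_0$-minor by Corollary~\ref{wheel}. Otherwise some component is non-split by (J1), so we may assume that $M$ is connected. By (J2), there is a split flacet $F$ for which $M|F$ or $M/F$ is non-uniform. The list $S_1,\dots,S_4$ is closed under duality, so after replacing $(M,F)$ by $(M^*,E-F)$ if necessary, we may assume that $M|F$ is non-uniform. Now apply Lemma~\ref{key}.

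\emph{Step 3: conclusion.} By Steps 1 and 2, every minor-minimal non-split matroid is isomorphic to some $S_i$. Conversely, if $S_i$ had a non-split proper minor, then by Step 2 it would have some $S_j$ as a proper minor. This is impossible: $S_1,\dots,S_4$ are connected and have six elements each, while $S_0$ has eight elements and its connected minors have at most four.
\end{proof}

\section{A supplement: closure under minors}

The proof of Theorem~\ref{main} is complete. To restate it as ``$M$ is split if and only if it has no $S_i$-minor'', one needs the class to be minor-closed, which is \cite[Proposition~44]{JS}. The same method reproves this fact. By Step 2, it suffices to show that a split matroid $M$ has no $S_i$-minor.

Suppose that it has one. Every component of $S_i$ is non-uniform, so by (J1), $S_i$ is a minor of the unique non-uniform component of $M$. We may thus assume that $M$ is connected. Following \cite{BKSYY}, consider the self-dual matroid $Q=U_{0,1}\oplus U_{1,2}\oplus U_{1,1}$. It is isomorphic to $(W/a)\oplus U_{1,1}$, which is $N\backslash y/a$ for every $N$ satisfying \eqref{shape}. So $Q$ is a minor of every $S_i$, and hence of $M$.

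Every minor arises by contracting an independent set and deleting a coindependent set. So $Q\cong M[X]$ for some basis $B$ and some $X=\{b,b',e,e'\}$, where $b,b'\in B$, $e,e'\notin B$, and $be$ is the only edge of $G[X]$.

The base polytope is cut out of the hypersimplex by the split-flacet inequalities \cite[Proposition~7]{JS}. Hence the non-basis $B-b'+e'$ contains more than $r(F)$ elements of some split flacet $F$. This forces $e'\in F$, $b'\notin F$ and $|B\cap F|=r(F)$. Now $G[F]$ and $G[E-F]$ are fundamental graphs of $M|F$ and $M/F$, so they are complete bipartite by (J2). As $be'$ and $b'e$ are not edges, we get $b\notin F$ and $e\in F$. But $B\cap F$ spans $e$, so it contains the neighbour $b$ of $e$, a contradiction.

\end{document}
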